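\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ba}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\CG}{\operatorname{Comm}(\Gamma)}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Hecke points and the maximal ergodic theorem]
{Equidistribution of Hecke points via the maximal ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\mathbf G$ be a connected $\q$-simple algebraic group such that
$G=\mathbf G(\br)^\circ$ is non-compact, and let
$\G\subset G\cap\mathbf G(\q)$ be an arithmetic subgroup. The group $G$
is allowed to have compact factors. By [BH], the space $X=\G\ba G$
carries a $G$-invariant probability measure $\mu$. The commensurator
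$\CG$ consists of those $a\in G$ for which
$$\G_a:=\G\cap a^{-1}\G a$$
is of finite index in each of $\G$ and $a^{-1}\G a$.

For $a\in\CG$, the set $\G\ba\G a\G\subset X$ of {\it Hecke points} is
finite, of cardinality $\deg(a)=[\G:\G_a]$. Averaging over its
translates gives the Hecke operator
$$\operatorname{T}_a(f)(\G g)=\frac1{\deg(a)}\sum_{y\in\G\ba\G a\G}f(yg).$$
The equidistribution problem asks whether $\operatorname{T}_a(f)(x)$
approaches the mean of $f$ when $\deg(a)$ is large.

Clozel, Oh and Ullmo [COU] showed by spectral methods that it does, with
a rate, for simple groups, congruence subgroups and rational elements
$a$. Burger and Sarnak [BS] proposed an approach through Ratner's measure
classification [Ra2], which Dani and Margulis [DM] carried out for
sequences with a limit outside $\CG$. The general case is due to Eskin
and Oh [EO]. Their proof rests on the theorem of Mozes and Shah [MS], and
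so on both measure classification and the linearization method. Later,
Einsiedler [Ei] and Einsiedler, Margulis and Venkatesh [EMV, \S 2] gave
short proofs of measure classification for semisimple acting groups
without compact factors. In [EMV, \S 2] the limit of a sequence of closed
orbits is then identified by means of a uniform spectral gap, which comes
from the theory of automorphic forms. Finite $\G$-orbits can also be
studied through the classification of stationary measures; see Benoist
and Quint [BQ].

The proof in this paper uses no measure classification, linearization,
non-divergence estimate or spectral gap. Its dynamical inputs are the
pointwise and maximal ergodic theorems and the mixing of the $G$-action.
As in [BS] and [EO], we view Hecke points as measures on $X\times X$. If
equidistribution fails, the maximal ergodic theorem gives one closed set
$E\subset X\times X$, consisting of pairs correlated at {\it every} time
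scale of a unipotent flow, which carries a fixed positive proportion of
infinitely many of these measures. But a shearing argument shows that
near a typical point of the limit measure, a fibre of $E$ contains only
boundedly many Hecke points.

The shearing argument is a variant of the one in Ratner's work on
joinings of horocycle flows [Ra1], extended to other groups by Witte
[Wi]. Rescaling the divergence of two orbits to get a polynomial map is
also a standard device (cf.\ [MT]). The difference here is that only one
of the two nearby points has to be generic; the other merely lies in $E$.
For this reason we need neither ergodicity of the limit measure nor a
rate in the ergodic theorem that is uniform along the sequence.

In this way we obtain the theorem of Eskin and Oh in full generality:

\begin{Thm}\label{T}
Let $G$ and $\G$ be as above, and let $a_i\in\CG$ satisfy
$\deg(a_i)\to\infty$. Then
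$$\lim_{i\to\infty}\operatorname{T}_{a_i}(f)(x)=\int_X f\,d\mu$$
for every $x\in X$ and every bounded continuous function $f$ on $X$.
\end{Thm}

\section{Limits of averages along a unipotent flow}
All functions are real valued. Embed $\mathbf G$ in $\operatorname{SL}_n$,
so that $G$ is a closed subset of the space of real $n\times n$ matrices.
Being semisimple and non-compact, $G$ contains a non-trivial unipotent
one-parameter subgroup $U=\{u_t\}$. Write $C$ for the centralizer of $U$
in $G$, and $Z$ for the center of $G$, which is finite.

For a bounded continuous function $F$ on $X\times X$ and $R>0$, put
$$A_RF(x,y)=\frac1R\int_0^RF(xu_t,yu_t)\,dt .$$
Call $(x,y)$ {\it generic} if there is a probability measure $\eta$ on
$X\times X$, with second marginal $\mu$, such that
$A_RF(x,y)\to\eta(F)$ as $R\to\infty$ for all such $F$. The measure
$\eta$ may depend on $(x,y)$.

Theorem \ref{T} will be deduced from two propositions.

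\begin{Prop}\label{iso}
Let $F(x,y)=\varphi(x)f(y)$, where $\varphi$ is bounded and continuous
and $f=f_0-\mu(f_0)$ for some $f_0\in C_c(X)$. Given $\e>0$, consider the
closed set
\begin{equation}\label{E}
E=\{(x,y)\in X\times X: A_RF(x,y)\ge\e\ \text{ for all }R>0\}
\end{equation}
and its fibres $E_x=\{y:(x,y)\in E\}$. If $(x,y)\in X\times X$ is
generic, then $y$ has an open neighborhood $V$ such that
$E_x\cap V\subset yC$.
\end{Prop}

\begin{Prop}\label{cent}
Let $\Lambda$ be a countable group with $\G\subset\Lambda\subset\CG$.
For almost every $g\in G$, each $C$-orbit in $X$ contains at most $\#Z$
points of $\G\ba\Lambda g$.
\end{Prop}

Both rely on the following standard form of the theorem of Howe and
Moore.

\begin{Thm}[{[HM]}]\label{HM}
Let $\G'$ be a subgroup of finite index in $\G$, and let
$f,\psi\in L^2(\G'\ba G)$, where $f$ has mean zero. Then
$$\int_{\G'\ba G}\psi(y)f(yg)\,dy\to0\quad\text{as $g\to\infty$ in $G$.}$$
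In particular, $U$ acts ergodically on $\G'\ba G$.
\end{Thm}

We recall why this form holds for our $G$. The coefficients of a unitary
representation vanish at infinity if no non-compact simple factor $N$ of
$G$ fixes a non-zero vector [Zi, Theorem 2.2.20]; compact factors do not
affect this, since their orbits are compact in norm. So one only needs
$\G'N$ to be dense in $G$, which is the usual consequence of
$\q$-simplicity. Indeed, $\G'$ is Zariski dense [Bo, Theorem 1], so the
identity component $M$ of $\overline{\G'N}$ is normal in $G$. As $\G'M$
is closed, $\G'\cap M$ is a lattice in the non-compact group $M$
[Rag, Theorem 1.13]. Its Zariski closure is an infinite normal
$\q$-subgroup of $\mathbf G$, hence all of $\mathbf G$, and therefore
$M=G$.

\medskip
\noindent{\bf Proof of Proposition \ref{iso}.}
Let $\eta$ be the measure attached to the generic point $(x,y)$, and set
$$\Phi(g)=\int\varphi(x')f(y'g)\,d\eta(x',y')\qquad(g\in G).$$
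Since the second marginal of $\eta$ is $\mu$, the functional
$h\mapsto\int\varphi(x')h(y')\,d\eta$ is bounded on $L^2(\mu)$, and so
is the inner product with some $\psi\in L^2(\mu)$. By Theorem \ref{HM},
the bounded continuous function $\Phi$ tends to $0$ at infinity.

Suppose that the proposition fails. Then there are $g_k\to e$ in $G$
with $g_k\notin C$ and $(x,yg_k)\in E$. As $U$ is unipotent,
$$u_{-t}g_ku_t=g_k+\sum_{j=1}^{2n}c_{k,j}t^j$$
for some matrices $c_{k,j}$. They tend to $0$ as $k\to\infty$, because
$g_k\to e$. For each $k$ they are not all zero, because $g_k\notin C$.
Define $R_k>0$ by $\sum_j\|c_{k,j}\|R_k^j=1$. Then $R_k\to\infty$, and
along a subsequence the polynomials
$$q_k(s):=u_{-sR_k}\,g_k\,u_{sR_k}$$
converge, uniformly on bounded intervals, to a non-constant polynomial
$q(s)$. Its values lie in the closed set $G$, and $q(s)\to\infty$ as
$s\to\infty$. Hence $\Phi(q(s))\to0$, and we may fix $S>0$ such that
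\begin{equation}\label{small}
\int_0^S\Phi(q(s))\,ds<\e S .
\end{equation}

On the other hand, $yg_ku_{sR_k}=yu_{sR_k}q_k(s)$. So the inequality
$A_{SR_k}F(x,yg_k)\ge\e$ says that
\begin{equation}\label{large}
\int_0^S\varphi(xu_{sR_k})\,f\bigl(yu_{sR_k}q_k(s)\bigr)\,ds\ge\e S .
\end{equation}
We claim that the left side of \eqref{large} converges to the left side
of \eqref{small}, which is a contradiction. For $g\in G$ and
$0\le\alpha<\beta$, genericity at the times $\alpha R_k$ and $\beta R_k$
gives
$$\int_\alpha^\beta\varphi(xu_{sR_k})\,f(yu_{sR_k}g)\,ds
\longrightarrow(\beta-\alpha)\Phi(g).$$
Thus the claim is true if $q_k$ and $q$ are both replaced by one step
function $r:[0,S]\to G$. Now $g\mapsto f(\,\cdot\,g)$ is continuous for
the supremum norm, since $f_0\in C_c(X)$. Given $\delta>0$, we can
therefore choose $r$ so that $f(\,\cdot\,r(s))$ is uniformly within
$\delta$ of both $f(\,\cdot\,q(s))$ and $f(\,\cdot\,q_k(s))$, for all
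$s\in[0,S]$ and all large $k$. The replacement then changes each of the
two integrals by at most $\delta S\|\varphi\|_\infty$, and the claim
follows. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{cent}.}
The group $U$ is ergodic on each of the countably many spaces
$\G_b\ba G$, $b\in\Lambda$. So for almost every $g$, the $U$-orbit of
$\G_bg$ is dense in $\G_b\ba G$ for all $b\in\Lambda$. Fix such a $g$.
It suffices to show that if $c\in C$ carries one point of
$\G\ba\Lambda g$ to another, then $c\in Z$.

For such a $c$ we have $gc=bg$ for some $b\in\Lambda$. The maps
$$\G_bh\mapsto\G bh\qquad\text{and}\qquad\G_bh\mapsto\G hc$$
from $\G_b\ba G$ to $X$ are well defined and continuous. They agree at
$h=gu_t$ for every $t$, since $bgu_t=gcu_t=gu_tc$, and hence they agree
everywhere. That is, $hch^{-1}\in\G b$ for all $h\in G$. As $G$ is
connected and $\G b$ is discrete, $hch^{-1}$ does not depend on $h$.
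Hence $c\in Z$. \qed

\section{Proof of Theorem \ref{T}}
Let $\lambda$ be a probability measure on $X\times X$ which is invariant
under the diagonal action of $U$ and has second marginal $\mu$. We use
two classical facts (see [EW]), neither of which requires $\lambda$ to be
ergodic.
\begin{itemize}
\item $\lambda$-almost every point is generic. Indeed, by Birkhoff's
theorem the orbit of almost every $(x,y)$ is equidistributed for its
ergodic component $\eta$, and the orbit of $y$ is equidistributed for the
ergodic measure $\mu$. The second marginal of $\eta$ is then $\mu$.
\item (Maximal ergodic theorem.) If $H$ is bounded and continuous and
$B=\{\sup_{R>0}A_RH>0\}$, then $\int_BH\,d\lambda\ge0$. (To get this from
the version for a single transformation, apply that version to
$u_\tau$ and $A_\tau H$ with $\tau=2^{-j}$, and let $j\to\infty$.)
\end{itemize}

Let $\nu_i$ be the uniform probability measure on $\G\ba\G a_i\G$. It is
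enough to show that every subsequence has a further subsequence along
which the theorem holds. So we may assume that $\nu_i$ converges, when
tested against $C_c(X)$, to a measure $\nu$ of mass at most $1$. All
these measures are $\G$-invariant. For $x=\G g$ we may therefore define
$\nu_{i,x}$ and $\nu_x$ to be the right translates of $\nu_i$ and $\nu$
by $g$. Then $\operatorname{T}_{a_i}(f)(x)=\nu_{i,x}(f)$, and
$\nu_{i,x}\to\nu_x$ against $C_c(X)$ for every $x$. Following [BS], put
$$\lambda_i=\int_X\delta_x\times\nu_{i,x}\,d\mu(x),\qquad
\lambda=\int_X\delta_x\times\nu_x\,d\mu(x).$$
These measures are invariant under the diagonal action of $G$. The second
marginal of $\lambda_i$ is a $G$-invariant probability measure, so it is
$\mu$. By dominated convergence, the second marginal of $\lambda$ is
$\mu$ as well. In particular $\nu(X)=1$. Consequently, for every $x$, the
convergence $\nu_{i,x}\to\nu_x$ holds against all bounded continuous
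functions. It remains to show that $\nu_x=\mu$.

Take $f=f_0-\mu(f_0)$ with $f_0\in C_c(X)$, scaled so that $|f|\le1$.
The function $\varphi(x):=\nu_x(f)$ is continuous, with $|\varphi|\le1$,
and we must prove that it vanishes. Fix $\e>0$, set
$F(x,y)=\varphi(x)f(y)$, and let $E$ be the set \eqref{E}, which does not
depend on $i$. Apply the maximal ergodic theorem to $\lambda_i$ and
$H=\e-F$. The set $B$ is then the complement of $E$, and we get
$\int_BF\,d\lambda_i\le\e$. Hence
\begin{equation}\label{max}
\int_X\varphi(x)\,\nu_{i,x}(f)\,d\mu(x)=\lambda_i(F)
\le\e+\lambda_i(E)=\e+\int_X\nu_{i,x}(E_x)\,d\mu(x).
\end{equation}

We claim that $\nu_{i,x}(E_x)\to0$ for almost every $x$. Let $\Lambda$
be the group generated by $\G$ and the $a_i$. For almost every $x=\G g$,
the conclusion of Proposition \ref{cent} holds for $g$, and $(x,y)$ is
generic for $\nu_x$-almost every $y$. Fix such an $x$, and let
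$\delta>0$. The neighborhoods given by Proposition \ref{iso} cover a set
of full $\nu_x$-measure. Since $X$ is second countable, some finite
number $m$ of them have a union $W$ with $\nu_x(W)>1-\delta$. As $W$ is
open, $\nu_{i,x}(W)>1-\delta$ for all large $i$. The set $E_x\cap W$ lies
in $m$ orbits of $C$, so it contains at most $m\cdot\#Z$ points of
$\G\ba\Lambda g$. Since $\nu_{i,x}$ is the uniform measure on $\deg(a_i)$
points of $\G\ba\Lambda g$, we obtain
$$\nu_{i,x}(E_x)\le\delta+\frac{m\cdot\#Z}{\deg(a_i)}
\qquad\text{for all large }i.$$
This proves the claim, because $\deg(a_i)\to\infty$ and $\delta$ is
arbitrary.

Letting $i\to\infty$ in \eqref{max}, we find by dominated convergence
that $\int\varphi^2\,d\mu\le\e$. Since $\e$ is arbitrary, $\varphi$ is
continuous and $\mu$ has full support, $\varphi$ is identically zero.
Thus $\nu_x(f_0)=\mu(f_0)$ for every $x\in X$ and every $f_0\in C_c(X)$,
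which proves Theorem \ref{T}. \qed

\begin{thebibliography}{EMV}

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, {\it Stationary measures and
invariant subsets of homogeneous spaces (III)}, Ann. of Math. 178 (2013),
1017--1059.

\bibitem[Bo]{Bo} A. Borel, {\it Density and maximality of arithmetic
subgroups}, J. Reine Angew. Math. 224 (1966), 78--89.

\bibitem[BH]{BH} A. Borel and Harish-Chandra, {\it Arithmetic subgroups
of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[BS]{BS} M. Burger and P. Sarnak, {\it Ramanujan duals II},
Invent. Math. 106 (1991), 1--11.

\bibitem[COU]{COU} L. Clozel, H. Oh and E. Ullmo, {\it Hecke operators
and equidistribution of Hecke points}, Invent. Math. 144 (2001),
327--351.

\bibitem[DM]{DM} S. G. Dani and G. A. Margulis, {\it Limit distributions
of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet
Math. 16 (1993), 91--137.

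\bibitem[Ei]{Ei} M. Einsiedler, {\it Ratner's theorem on
$\operatorname{SL}(2,\br)$-invariant measures}, arXiv:math/0603483.

\bibitem[EMV]{EMV} M. Einsiedler, G. Margulis and A. Venkatesh,
{\it Effective equidistribution for closed orbits of semisimple groups on
homogeneous spaces}, Invent. Math. 177 (2009), 137--212.

\bibitem[EW]{EW} M. Einsiedler and T. Ward, {\it Ergodic theory with a
view towards number theory}, Grad. Texts in Math. 259, Springer, 2011.

\bibitem[EO]{EO} A. Eskin and H. Oh, {\it Ergodic theoretic proof of
equidistribution of Hecke points}, Ergodic Theory Dynam. Systems 26
(2006), 163--167.

\bibitem[HM]{HM} R. Howe and C. C. Moore, {\it Asymptotic properties of
unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem[MT]{MT} G. A. Margulis and G. M. Tomanov, {\it Invariant
measures for actions of unipotent groups over local fields on homogeneous
spaces}, Invent. Math. 116 (1994), 347--392.

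\bibitem[MS]{MS} S. Mozes and N. Shah, {\it On the space of ergodic
invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems 15
(1995), 149--159.

\bibitem[Rag]{Rag} M. S. Raghunathan, {\it Discrete subgroups of Lie
groups}, Springer, 1972.

\bibitem[Ra1]{Ra1} M. Ratner, {\it Horocycle flows, joinings and rigidity
of products}, Ann. of Math. 118 (1983), 277--313.

\bibitem[Ra2]{Ra2} M. Ratner, {\it On Raghunathan's measure conjecture},
Ann. of Math. 134 (1991), 545--607.

\bibitem[Wi]{Wi} D. Witte, {\it Rigidity of some translations on
homogeneous spaces}, Invent. Math. 81 (1985), 1--27.

\bibitem[Zi]{Zi} R. J. Zimmer, {\it Ergodic theory and semisimple
groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
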